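\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Right}{\operatorname{Right}}
\newcommand{\Left}{\operatorname{Left}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Slope and connectivity in Temperley's bijection}

\bigskip\bigskip

{\narrower
\noindent{\bf Abstract.} Temperley's bijection turns an ergodic Gibbs measure of the dimer model on the double of a $\Z^2$-periodic planar graph into a pair of dual oriented spanning forests. We determine their topology for arbitrary positive periodic weights, on the dual graph as well as on the primal one. At zero slope each forest is a single one-ended tree, as conjectured by W.~Sun. At any other slope all trees are two-ended, their bi-infinite paths are oriented the same way, and the slope gives their direction and density. For interior slopes these paths fluctuate as much as the height function does.
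\par}

\section{Introduction}

The ergodic Gibbs measures of the dimer model on a periodic bipartite planar graph were classified by Sheffield (\cite{She05}) and by Kenyon, Okounkov and Sheffield (\cite{KOS}). Their slopes fill the Newton polygon, and each interior slope carries exactly one measure, which is liquid or gaseous.

When the graph is the double $G^d$ of a planar graph $G$, Temperley's bijection (\cite{Tem}, \cite{BP}, \cite{KPW}) reads a dimer configuration as a pair of oriented spanning forests, one on $G$ and one on its dual. Without weights, the measure of maximal entropy gives the uniform spanning tree, which has one end (\cite{Pem}, \cite{BP}, \cite{She06}).

Sun (\cite{Sun}) let the weight of an edge of $G$ depend on its direction, the dual being unweighted, and proved two results. A non-zero slope forces infinitely many trees. A zero slope gives a single tree, provided that the Green's function of the associated random walk satisfies a condition ($\star$), which is checked there for transient walks and for symmetric weights. Section 7 of \cite{Sun} conjectures that ($\star$) is not needed, and asks for a description of the bi-infinite paths at non-zero slope.

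For symmetric weights, Kenyon (\cite{Ken}) independently constructed these forests and parametrized them by the direction and density of their paths. For two-periodic domino tilings they are studied in \cite{CDF} through biased random walks. Stationarity alone allows other topologies, such as a single two-ended tree. These are classified by Garcia-Sanchez (\cite{GS}), who also obtains a dichotomy when all paths are assumed to drift in a fixed direction, extending \cite{CK}.

In this paper we remove ($\star$), and we also put arbitrary positive periodic weights on the dual half-edges, so that in general neither forest is given by a random walk. Primal weights may vanish, as long as $G$ stays strongly connected. In particular, all domino measures with positive periodic weights are covered. Let $\mu$ be any ergodic Gibbs measure on $G^d$, let $s\in\R^2$ be its slope, and put $s^\perp=(-s_2,s_1)$. Precise statements of the following results are given in Theorems \ref{t:nonzero} and \ref{t:zero}.

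\begin{theorem}\label{t:1}
If $s\neq0$, then a.s.\ both forests have infinitely many trees, and every tree has two ends. All bi-infinite paths are oriented in the asymptotic direction $s^\perp$. The signed number of primal paths between $0$ and $x\in\Z^2$ has mean $s\cdot x$, and differs from the height change between these points by an error which is tight in $x$.
\end{theorem}

\begin{theorem}\label{t:2}
If $s=0$, then a.s.\ both forests are one-ended spanning trees.
\end{theorem}

For non-zero interior slopes we also find the order of the transversal fluctuations of the paths (Theorem \ref{t:fluct}). It is $1$ in the gaseous phases, and $\sqrt{\log n}$ at distance $n$ in a generic liquid phase.

The proofs replace Wilson's algorithm by monotonicity: raising the height function turns every branch to the left. This is a discrete counterpart of the monotonicity of flow lines in \cite{MS}. Bi-infinite paths are shown to be oriented the same way by a local modification combined with the Burton--Keane argument (\cite{BK}), in the manner of \cite{LN}. At zero slope we exclude them by adapting the non-coexistence argument for positively associated percolation of \cite[Chapter 9]{She05} and \cite{DRT}. That argument does not apply directly to a bi-infinite family of paths with no distinguished member, and this case takes most of Section 5.

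\section{Definitions and Facts}

\subsection{Basic structures}

Let $G=(V,E)$ be a connected graph embedded in the plane with bounded faces, invariant under $\Z^2$ with finite quotient, and let $G^*=(V^*,E^*)$ be its dual. The \emph{double graph} $G^d$ has black vertices $V\cup V^*$, a white vertex at each crossing of an edge with its dual, and the half-edges as edges. Each face $q$ of $G^d$ is a quadrilateral with a primal corner $v(q)$ and a dual corner $f(q)$, joined by the \emph{diagonal} of $q$.

We may assume that no face of $G$ touches a vertex twice. Otherwise two diagonals enclose a finite piece of $G^d$, attached to the rest at two black vertices only. By Euler's formula this piece has as many black as white vertices. It is therefore matched internally, independently of the rest, and can be deleted. The edges of $G^d$ and the diagonals then form a simple periodic triangulation, which we draw with straight segments (\cite{Moh}). Circles, lines and points of $\Z^2$ are tacitly in general position with respect to it.

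The edges of $G^d$ carry periodic weights $c\geq0$. The weight of the directed edge $uv$ is $c(uw)$, where $w$ is the white vertex on $uv$. We assume throughout that
\begin{itemize}
\item all dual half-edges have positive weight;
\item any vertex of $G$ can be reached from any other along directed edges of positive weight.
\end{itemize}

Angles are measured in full turns. The \emph{turning} $\tau(\gamma)$ of a polygonal arc is the sum of its left turns minus its right turns. Discs are closed, and $B(x,r)$ is the disc of centre $x$ and radius $r$. The symbols $C$ and $O(1)$ stand for bounds depending only on the embedded graph. A property holds \emph{for large discs} if it holds for all discs containing some neighbourhood of the origin.

\subsection{Temperley's bijection}

Let $M$ be a dimer configuration of $G^d$. From each black vertex draw an \emph{arrow} along its dimer, continued to the opposite black vertex. For each edge of $G$, exactly one of this edge and its dual carries an arrow. There is no cycle of arrows, since by Euler's formula it would enclose one more black than white vertex. The arrows thus form two disjoint oriented spanning forests, of $G$ and of $G^*$. A \emph{tree} is a component of either forest.

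The \emph{future} of a black vertex $b$ is the infinite simple path of arrows starting at $b$. Its \emph{past} is the set of vertices whose future contains $b$. Futures in the same tree merge. A two-ended tree contains a unique bi-infinite path $P$, its \emph{spine}, which is directed and consists of the vertices with infinite past. The two components of $\R^2\setminus P$ are denoted by $\Left(P)$ and $\Right(P)$.

\subsection{Height function}

For a face $q$ with black corner $b$, let $\beta(b,q)\in(0,1)$ be the counterclockwise angle at $b$ from the dimer to the diagonal of $q$. A \emph{height function} of $M$ is a function $h$ on the faces such that $h(q)$ equals modulo $1$ the direction from $v(q)$ to $f(q)$, and such that for some numbers $a(b)$,
\begin{equation}\label{e:a}
h(q)=a(b)-1+\beta(b,q)\qquad\text{for every face $q$ at $b$.}
\end{equation}
This is the height function of \cite{KPW} divided by $2\pi$. It exists and is unique up to adding an integer. Across a given edge it has two possible increments, which differ by $1$ and tell whether the edge is a dimer.

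For a point $z$ we put $h(z)=h(q)$ and $v(z)=v(q)$, where $q$ is a face containing $z$, chosen by a periodic rule. Clearly $|h(z)-h(z')|\leq C(1+|z-z'|)$.

If the arrow of $b$ leads to $b'$, then $a(b')-a(b)$ is the sum of the turns made by the future of $b$ at the white vertex and at $b'$. This is the winding formula of \cite{KPW}; it follows by adding the angles of the two triangles on the left of the arrow. Hence, if $\gamma$ is a piece of a directed path, traversed in either direction from $z$ to $z'$,
\begin{equation}\label{e:wind}
h(z')-h(z)=\tau(\gamma)+O(1).
\end{equation}

\subsection{Gibbs measures}

A \emph{Gibbs measure} is a law on configurations using edges of positive weight such that, given the configuration outside a finite set of edges, each completion has probability proportional to its weight. From now on $\mu$ is a Gibbs measure which is invariant and ergodic under $\Z^2$. The limits of toroidal measures with a magnetic field, studied in \cite{Sun}, are of this kind (\cite{KOS}).

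A \emph{finite modification} of $M$ is a configuration using edges of positive weight which differs from $M$ on finitely many edges. By the Gibbs property, an almost sure property a.s.\ holds for all finite modifications of $M$ as well.

The \emph{slope} $s$ is defined by $\E[h(x)-h(0)]=s\cdot x$ for $x\in\Z^2$. Almost surely,
\begin{equation}\label{e:lln}
h(z)-h(0)=s\cdot z+o(|z|).
\end{equation}
Indeed, Birkhoff's theorem gives a limit in each lattice direction. By the Lipschitz bound this limit is invariant under $\Z^2$, hence constant, and the convergence is uniform in the direction.

The \emph{Newton polygon} is the convex hull of the height changes of the $\Z^2$-periodic configurations of positive weight. We use the following result.

\begin{theorem}[{\cite[Chapter 9]{She05}}]\label{t:she}
For each slope in the interior of the Newton polygon there is a unique ergodic Gibbs measure, and its tail $\sigma$-field is trivial.
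\end{theorem}

The slope $0$ is interior. By strong connectivity, the homology classes $\eta$ of the simple directed cycles of positive weight in $G/\Z^2$ positively span $\R^2$. Given such a cycle with $\eta\neq0$, direct all other vertices towards it, and orient the resulting dual cycle in the same way. This configuration has height change $-\eta^\perp$ (\cite{DG}, \cite[Proposition 2.1]{Sun}).

\section{Exit directions and the order of the trees}

\subsection{Exit directions}

A simple closed polygon has turning $\pm1$. We draw some deterministic consequences of this fact.

\begin{lemma}\label{l:arcs}
Let $\gamma,\gamma'$ be pieces of directed paths in configurations with height functions $h,h'$.
\begin{enumerate}
\item[(a)] If $z_+$ and $z_-$ maximize and minimize a non-zero linear form on $\gamma$, then $h(z_+)-h(z_-)=O(1)$.
\item[(b)] Suppose that $\gamma,\gamma'$ start at points $z,z'$ of the boundary of a disc $B$ and otherwise avoid $B$. If they meet, there is a point $y$ with
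$$h'(y)-h(y)=h'(z')-h(z)+O(1).$$
If they are disjoint and both end at their first visit to the boundary of a larger disc, then $\tau(\gamma)-\tau(\gamma')=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The part of $\gamma$ between $z_-$ and $z_+$ crosses a strip. Prolonged by two rays perpendicular to the strip, it becomes a simple line of turning $0$. Apply \eqref{e:wind}.

(b) Let $y$ be the first point of $\gamma$ on $\gamma'$. Unless $z=z'$, which is trivial, the two arcs up to $y$ and the chord $zz'$ form a simple closed polygon. So these arcs have the same turning up to $O(1)$, and \eqref{e:wind} applies. If $\gamma$ and $\gamma'$ are disjoint, close them up by the chord and by an arc of the larger circle.
\end{proof}

For distinct points $y,y'$ of a circle, let $\alpha(y,y')\in(0,1)$ be the clockwise angle from $y$ to $y'$. A simple arc crossing the disc from $y$ to $y'$, prolonged at both ends by outward radial rays, has turning
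\begin{equation}\label{e:cross}
\tfrac12-\alpha(y,y').
\end{equation}

Let $b$ be a black vertex in a disc $D$. Let $\gamma_D(b)$ be its future up to the first point $y_D(b)$ on $\partial D$. Prolong it by the outward radial ray, and let $\theta_D(b)$ be $a(b)$ plus the turning of the prolonged arc. Vertices with the same exit point have the same value of $\theta_D$, and
$$\theta_D(b)=h(y_D(b))+O(1).$$

\begin{lemma}\label{l:theta}
\begin{enumerate}
\item[(a)] If $h\leq h'$, then $\theta_D\leq\theta'_D$.
\item[(b)] If $b,b'\in D$ are the two black corners of a face, then $\theta_D(b')-\theta_D(b)=\frac12-\alpha(y_D(b),y_D(b'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y,y'$ be the exit points of $b$ in the two configurations. If $y=y'$, the two paths end with the same arrow, and \eqref{e:a} at its tail gives the claim.

Otherwise let $u$ be the last vertex of $\gamma_D(b)$ on $\gamma'_D(b)$. Let $\beta\in(0,1)$ be the counterclockwise angle at $u$ from the first dimer to the second. Apply \eqref{e:a} to the face just clockwise of the first dimer. This gives $a'(u)-a(u)=k+\beta$ with an integer $k\geq0$. The arc going back from $y$ to $u$ and then on to $y'$ is simple, so by \eqref{e:cross},
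$$\big(a(u)-\theta_D(b)\big)+\big(\beta-\tfrac12\big)+\big(\theta_D'(b)-a'(u)\big)=\tfrac12-\alpha(y,y').$$
Thus $\theta'_D(b)-\theta_D(b)=k+1-\alpha(y,y')>0$.

(b) Let $q$ be the face. Follow $\gamma_D(b)$ backwards, then the diagonal, then $\gamma_D(b')$. The turns at $b$ and $b'$ are $\beta(b,q)-\frac12$ and $\frac12-\beta(b',q)$. By \eqref{e:a}, the prolonged arc has turning $\theta_D(b')-\theta_D(b)$. Compare with \eqref{e:cross}.
\end{proof}

\subsection{The order of the trees}

Two trees are \emph{adjacent} if a diagonal joins them.

\begin{lemma}\label{l:order}
Almost surely the adjacency graph of the trees is a finite or infinite path. Its extremities are one-ended trees and its other vertices are two-ended trees. If $P$ and $P^*$ are the spines of adjacent trees, then $P^*\subset\Left(P)$ if and only if $P\subset\Right(P^*)$.
\end{lemma}

\begin{proof}
By the Burton--Keane argument, no tree of an invariant forest has more than two ends (see \cite[Lemma 2.3]{She06}). The complement of a tree in the plane has as many components as the tree has ends. Walk along the tree inside one component, through the faces of $G^d$. From one face to the next, the opposite black corner either stays the same or moves along an arrow. So the tree has exactly one neighbour in each component. The adjacency graph is connected, and it has no cycle because spines separate the plane. This proves the first two claims.

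For the last claim we need a local move. Let a primal vertex $v$ point along the edge $e$, and let $e'$ be another edge of positive weight out of $v$. Let $w,w'$ be their white vertices. Suppose that the future of a dual vertex $f$ adjacent to $w$ passes through $w'$. Then $v,w,f,\dots,w',v$ is an alternating cycle. Switching along it is a finite modification which makes $v$ point along $e'$ and changes no other primal arrow.

The move is possible whenever $v$ has a finite past and $e'$ leads out of this past. Indeed, the past and its complement are connected, so the edges between them are dual to a cycle. Apart from the dual of $e$, this cycle is a path of the dual forest between the two dual neighbours of $w$. It is therefore covered by their futures.

Suppose now that with positive probability a primal spine $P$ and an adjacent dual spine $P^*$ lie each on the left of the other. The case where each lies on the right is the mirror image. Let $\cT$ be the primal tree on the other side of $P^*$, and let $\cT^*$ be the dual tree on the other side of $P$.

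By strong connectivity there is a simple directed path $v_0,\dots,v_k$ of positive weight which meets $P$ only at $v_0$ and crosses $P^*$ only in its last step, so that $v_k\in\cT$. The vertices $v_1,\dots,v_{k-1}$ lie between $P$ and $P^*$ and have finite pasts. Make $v_{k-1},\dots,v_1$, in this order, point along the path. These moves only reattach finite primal subtrees. They change no primal spine, and they change $P^*$ only in a bounded region. We may thus assume that $k=1$, so that $P^*$ crosses $v_0v_1$ at its white vertex $w'$.

The half-edge $v_0w'$ cuts the strip between $P$ and $P^*$ in two. Since the strip is on the left of both spines, one of its parts is bordered by the forward half of $P$ and the backward half of $P^*$. The dual vertex $f$ on the left of the arrow of $v_0$ lies in the closure of this part. So its future joins $P^*$ before $w'$, and passes through $w'$. We can therefore make $v_0$ point to $v_1$. After this move, the backward half of $P$ flows into $\cT$ and the backward half of $P^*$ flows into $\cT^*$.

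If $\cT$ or $\cT^*$ is two-ended, we have created a tree with three ends, which is impossible. Otherwise there were exactly two spines, each on the left of the other, and there are now exactly two spines, each on the right of the other. These two disjoint invariant events then both have positive probability, contradicting ergodicity.
\end{proof}

The trees are thus ordered from left to right. We label them by consecutive elements of $\frac12\Z$, increasing to the right, with integer labels for the primal trees. If there is no spine, there are two trees, and we give them the labels $0$ and $\frac12$. Let $H(b)$ be the label of the tree of $b$, and let $P_j$ be the spine with label $j$.

For a point $z$ put $H(z)=H(v(z))$ and $\theta_D(z)=\theta_D(v(z))$. For integer $j$, we have $z\in\Right(P_j)$ if $H(z)>j$, and $z\in\Left(P_j)$ if $H(z)<j$. The increments of $H$ are stationary, and $H$ changes by $\pm\frac12$ along each diagonal. As in \eqref{e:lln}, there is a vector $\rho$ such that $\E[H(x)-H(0)]=\rho\cdot x$ for $x\in\Z^2$, and a.s.
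\begin{equation}\label{e:rho}
H(z)-H(0)=\rho\cdot z+o(|z|).
\end{equation}

\begin{lemma}\label{l:label}
Almost surely, for all black vertices $b,b'$ with $H(b)\leq H(b')$ and for large discs $D$,
$$0\leq \big(H(b')-H(b)\big)-\big(\theta_D(b')-\theta_D(b)\big)<1,$$
with equality on the left if $H(b)=H(b')$.
\end{lemma}

\begin{proof}
For each pair of consecutive trees from that of $b$ to that of $b'$, choose a diagonal joining them. If $D$ is large, all vertices under consideration in the tree of label $j$ have the same exit point $y_j$. Moreover, for $i<j<k$, the component of $P_j\cap D$ ending at $y_j$ has $y_i$ on its left and $y_k$ on its right. So the points $y_j$ are in clockwise order. Now add up the identities of Lemma \ref{l:theta}(b): the angles $\alpha$ sum to less than $1$.
\end{proof}

\begin{lemma}\label{l:half}
If $\rho=0$, then a.s.\ no forward or backward half of a spine is contained in a half-plane with a normal vector in $\Z^2$.
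\end{lemma}

\begin{proof}
By \eqref{e:rho}, only $o(n)$ spines meet $B(0,n)$. Hence an invariant random set of spine vertices which has $O(n)$ points in $B(0,n)$ on each spine has density zero, and is a.s.\ empty.

Fix $u\in\Z^2\setminus\{0\}$ and call $u\cdot b$ the level of a black vertex $b$. The levels form a discrete set, with $O(n)$ values on $B(0,n)$. Let $S$ be the set of spine vertices $b$ such that no later vertex has a lower level. Let $S'\subset S$ consist of those for which all later vertices have a strictly higher level.

Points of $S'$ on the same spine have distinct levels, so $S'$ is empty. Every point of $S$ is then followed by infinitely many vertices of the same level. Consequently all points of $S$ on a spine have the same level. They lie on a line, so $S$ is empty too. But a forward half on which the level is bounded below contains a point of $S$. Backward halves are treated in the same way.
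\end{proof}

\section{Non-zero slope}

\begin{theorem}\label{t:nonzero}
We have $\rho=s$. If $s\neq0$, then almost surely:
\begin{enumerate}
\item[(i)] the labels fill $\frac12\Z$ and all trees are two-ended;
\item[(ii)] the forward half of every spine has asymptotic direction $s^\perp$, and the backward half has asymptotic direction $-s^\perp$;
\item[(iii)] the total winding $W(z)$ of the future of $v(z)$ around $v(z)$ is finite, and
\begin{equation}\label{e:cobound}
H(z)-H(0)=h(z)-h(0)+W(z)-W(0)+O(1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\rho\neq0$. By \eqref{e:rho} the labels are unbounded in both directions, which gives (i). On any given tree $\rho\cdot z=o(|z|)$, so each half of a spine has asymptotic direction $\pm\rho^\perp$. The far part of the ray $\R_+\rho$ is on the right of the spine, and that of the opposite ray is on its left. This gives (ii) with $\rho$ in place of $s$.

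In particular, the argument of the future of a vertex, seen from this vertex, converges. Its total change is $W$. The turning of a simple arc is the sum of its windings around its two endpoints (\cite[Lemma 2.1]{BLR}), and the winding of $\gamma_D(b)$ around $y_D(b)$ is at most $\frac12$ in absolute value. Hence $\theta_D(z)=h(z)+W(z)+O(1)$ for large $D$, and Lemma \ref{l:label} gives \eqref{e:cobound}. The law of $W(x)$ is the same for all $x\in\Z^2$. Dividing \eqref{e:cobound} by $|z|$, we get $\rho=s$.

It remains to exclude that $\rho=0$ and $s\neq0$. Take $D=B(0,n)$ with $n$ large, and apply Lemma \ref{l:arcs}(a) to $\gamma_D(b)$ and the form $z\mapsto s\cdot z$. By \eqref{e:lln}, this form varies by $o(n)$ on $\gamma_D(b)$, so
$$\theta_D(b)=h(0)+s\cdot b+o(n)$$
uniformly in $b\in D$. By Lemma \ref{l:theta}(b), $\theta_D$ changes by less than $\frac12$ along a diagonal. It therefore takes at least $\kappa n$ values on the primal vertices of $B(0,n/2)$, where $\kappa>0$ is a constant. This gives $\kappa n$ disjoint paths $\gamma_D(b)$. Each of them advances by at least $n/3$ in one of the four coordinate directions $u$.

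On such a path, consider the vertices $b'$ after which the coordinate $u\cdot z$ never drops below $u\cdot b'$. Their coordinates have bounded gaps. So at least $n/C$ of them have their coordinate in the middle third of the interval $[u\cdot b,\,u\cdot y_D(b)]$.

Let $S_k$ be the set of primal vertices $b'$ which end a directed path of $k$ arrows, and whose next $k$ successors satisfy $u\cdot z\geq u\cdot b'$ for one coordinate direction $u$. For fixed $k$ and large $n$, the vertices just found belong to $S_k$. So the density of $S_k$ is bounded below independently of $k$. These sets decrease, hence their intersection is non-empty with positive probability. A vertex in it lies on a spine whose forward half stays in a half-plane, contradicting Lemma \ref{l:half}.
\end{proof}

Since $H(x)-H(0)$ is the signed number of primal spines between $0$ and $x$, up to an error of at most $1$ at the endpoints, Theorem \ref{t:1} follows. The exact mean refers to the count $H(x)-H(0)$.

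\section{Zero slope}

\begin{theorem}\label{t:zero}
If $s=0$, then a.s.\ there is no spine. Consequently each of the two forests is a single one-ended tree.
\end{theorem}

The second statement follows from the first by Lemma \ref{l:order}. We argue by contradiction. By ergodicity, if spines exist then one of the following holds almost surely.
\begin{itemize}
\item \emph{Case A}: there is a spine, and there is a leftmost or a rightmost tree.
\item \emph{Case B}: the labels fill $\frac12\Z$.
\end{itemize}
We will show that a large triangle is crossed both by the right side of one spine and by the left side of another, in an incompatible way.

\subsection{Correlation inequalities}

For a face $q$, write $M\preceq_qM'$ if $M'$ is a finite modification of $M$ and $h\leq h'$ when the height functions are normalized to agree at $q$. Define $\preceq_\infty$ in the same way, with the height functions agreeing outside a finite set. The next lemma is standard (see \cite{Pro} and \cite[Chapter 8]{She05}), but we need it with the normalization at a face.

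\begin{lemma}\label{l:fkg}
Let $s$ be interior to the Newton polygon.
\begin{enumerate}
\item[(a)] For $q$ a face or $\infty$, events increasing for $\preceq_q$ are positively correlated under $\mu$. The same holds under $\mu(\cdot\mid\cC)$, if $\cC$ prescribes the state of the edges meeting a disc and $q$ meets this disc.
\item[(b)] For $x,y\in\Z^2$, the integer $h(y)-h(x)$ has a log-concave law. If $s=0$, then
$$\mu\big(h(y)-h(x)\leq0\big)\geq1/e.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large finite set of faces with connected complement, and condition on the edges which border no face of $\Lambda$. The height functions of the completions are the height functions $g$ for which $g-h$ is constant outside $\Lambda$. They form a distributive lattice under $\max$ and $\min$. Across any edge, the increments of $g\vee g'$ and $g\wedge g'$ are those of $g$ and $g'$ in some order. So the weight $\omega$ of the completion satisfies
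$$\omega(g\vee g')\,\omega(g\wedge g')=\omega(g)\,\omega(g').$$

Fixing $g(q)$, or fixing $g$ outside $\Lambda$, selects a finite sublattice in bijection with the completions. Imposing $\cC$ selects a further sublattice. The FKG inequality (\cite{FKG}) gives (a) for the conditional law. As $\Lambda$ exhausts the plane, conditional probabilities converge to unconditional ones by Theorem \ref{t:she}. This proves (a).

For (b), let $A_{i,j}$ be the set of $g$ with $g(x)=h(x)+i$ and $g(y)=h(x)+j$. Its weight is proportional to $p(j-i)$, where $p$ is the conditional law of the height change. For $k\geq l+2$,
$$A_{0,k}\wedge A_{1,l+1}\subset A_{0,l+1},\qquad A_{0,k}\vee A_{1,l+1}\subset A_{1,k}.$$
The Ahlswede--Daykin inequality $\omega(A)\omega(A')\leq\omega(A\wedge A')\omega(A\vee A')$ (\cite{AD}) gives $p(k)p(l)\leq p(l+1)p(k-1)$. This passes to the limit.

The distribution function $F$ of $X=h(y)-h(x)$ is then log-concave too. If $\E X=0$, Jensen's inequality gives $\log F(0)\geq\E\log F(X)\geq\int_0^1\log u\,du=-1$.
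\end{proof}

We use (a) through the \emph{square-root trick}: if the union of three increasing events has probability at least $1-\varepsilon$, then one of them has probability at least $1-\varepsilon^{1/3}$. The same holds for decreasing events.

\subsection{Tightness of the winding in Case B}

In Case B the labels have no natural origin. We show that the height function provides one, up to a tight error.

\begin{prop}\label{p:tight}
Assume $s=0$ and Case B. For every $\varepsilon>0$ there is $t$ such that, for large discs $D$ and suitable deterministic numbers $m(D)$,
$$\mu\big(|\theta_D(0)-h(0)-m(D)|>t\big)\leq\varepsilon.$$
\end{prop}

\begin{proof}
Put $\eta=\min(\varepsilon/10,1/2)$. Let $C_0$ exceed the first error term in Lemma \ref{l:arcs}(b).

\emph{Step 1: two paths at different heights.} Take a disc $B$ centred at $0$ which meets $P_i$ and $P_j$, and let $z_1,z_2$ be their last points in $B$. By Lemma \ref{l:arcs}(b), \eqref{e:wind} and Lemma \ref{l:label}, $h(z_2)-h(z_1)=j-i+O(1)$. We may take $j-i$ as large as we like. So there are deterministic $B$ and $z_1,z_2\in\partial B$ for which the following event $\cG$ has positive probability: $z_1$ and $z_2$ lie on directed paths which do not return to $B$ afterwards, and $h(z_2)-h(z_1)>C_0$.

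By martingale convergence there is an event $\cC$, prescribing the edges which meet a disc $B'\supset B$, such that $\nu=\mu(\cdot\mid\cC)$ satisfies $\nu(\cG)\geq1-\eta$. On $\cG$, let $X$ be the turning of the path from $z_1$ up to its first visit to $\partial D$.

\emph{Step 2: comparable configurations wind equally.} Let $q$ be the face containing $0$, and let $M\preceq_qM'$ both belong to $\cG\cap\cC$. Then $h\leq h'$, with equality on $B'$. If the path from $z_1$ in $M'$ met the path from $z_2$ in $M$, Lemma \ref{l:arcs}(b) would give a point where $h'<h$. So these paths are disjoint. For the same reason, so are the paths from $z_1$ and $z_2$ in $M$. By the second part of Lemma \ref{l:arcs}(b), used twice,
\begin{equation}\label{e:lock}
|X(M)-X(M')|\leq C.
\end{equation}

\emph{Step 3: concentration under $\nu$.} For real $\lambda$, let
$$A=\cG\cap\cC\cap\{X\leq\lambda\},\qquad A'=\cG\cap\cC\cap\{X>\lambda+2C\}.$$
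By \eqref{e:lock}, no configuration of $\cG\cap\cC$ lies above both an element of $A$ and an element of $A'$. Apply Lemma \ref{l:fkg}(a) to the upward closures of $A$ and $A'$. We get $\nu(A)\nu(A')\leq\eta$. Let $m$ be a median of $X$ under $\nu(\cdot\mid\cG)$, and take $\lambda=m$ and then $\lambda=m-2C-1$. Each time one of the two factors is at least $\frac14$, so
$$\nu\big(\cG,\ |X-m|\leq2C+1\big)\geq1-9\eta.$$

\emph{Step 4: removing the conditioning.} By tail triviality there is a disc $B''\supset B'$ such that $\nu$ and $\mu$ differ by at most $\eta$ on all events determined by the arrows not contained in $B''$. Let $D$ contain $B''$ in its interior. Using only these arrows, choose a piece of directed path crossing the annulus from $\partial B''$ to $\partial D$, and let $Z$ be its turning.

Any two such pieces in the same configuration have the same turning up to $O(1)$. This follows from Lemma \ref{l:arcs}(b) if they are disjoint. If they meet, then they end at the same point and, by the same lemma, start at the same height up to $O(1)$.

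Every directed path from $B''$ to $\partial D$ ends with such a piece, and the oscillation of $h$ on $B''$ is bounded. Hence $\theta_D(0)-h(0)$, and also $X$ on $\cG$, are within a constant $C''$ of $Z$, where $C''$ does not depend on $D$. Thus $|Z-m|\leq2C+1+C''$ with $\nu$-probability at least $1-9\eta$, and so with $\mu$-probability at least $1-10\eta$. Take $t=2C+1+2C''$.
\end{proof}

\begin{corol}\label{c:tight}
Assume $s=0$ and Case B. The random variables
$$\Delta(x)=\big(H(x)-H(0)\big)-\big(h(x)-h(0)\big),\qquad x\in\Z^2,$$
form a tight family.
\end{corol}

\begin{proof}
By Lemma \ref{l:label}, for large $D$ the variable $\Delta(x)$ is within $1$ of $(\theta_D(x)-h(x))-(\theta_D(0)-h(0))$. Let $\varepsilon<1/9$ and apply Proposition \ref{p:tight} at $0$ and at $x$. We obtain numbers $d(x)$, and a constant $t'$ independent of $x$, such that $|\Delta(x)-d(x)|\leq t'$ with probability at least $1-3\varepsilon$.

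Since $\Delta(x+y)-\Delta(x)$ has the law of $\Delta(y)$, we have $|d(x+y)-d(x)-d(y)|\leq3t'$. Hence $|d(nx)/n-d(x)|\leq3t'$. As $\rho=s$, both $\Delta(nx)/n$ and $d(nx)/n$ tend to $0$. Therefore $|d(x)|\leq3t'$.
\end{proof}

\subsection{Crossing a triangle}

We attach two spines $P^\pm(x)$ to each $x\in\Z^2$.

In Case A we may suppose that there is a leftmost tree, the other possibility being symmetric. We let $P^+(x)=P^-(x)$ be the spine of its neighbour, which does not depend on $x$.

In Case B we fix an integer $T>0$ and let $P^\pm(x)=P_{H(x)\pm T}$.

Let $Q$ be the closed triangle with vertices $(0,0)$, $(n,0)$, $(0,n)$. The next two lemmas are stated for $\Right(P^+(x))$. They hold with the same proofs for $\Left(P^-(x))$. In both we assume $s=0$.

\begin{lemma}\label{l:side}
For every $\delta>0$ there is $r$, independent of $n$, with the following property. If $x\in\Z^2$ and $B(x,r)\subset Q$, there is a deterministic side of $Q$ which, with probability at least $1-\delta$, is joined to $B(x,r)$ by a path in $Q\cap\Right(P^+(x))$.
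\end{lemma}

\begin{proof}
\emph{Case A.} Write $P=P^+(x)$. We claim that $\Right(P)$ is increasing for $\preceq_\infty$. Let $M\preceq_\infty M'$. Every future in one configuration eventually coincides with a future in the other. This puts their trees in bijection, and corresponding trees have the same value of $\theta_D$ for large $D$.

By ergodicity the type of the leftmost tree, primal or dual, is deterministic. By Lemma \ref{l:label}, trees of the same type are ordered from left to right by $\theta_D$. So the two leftmost trees correspond to each other. By Lemma \ref{l:theta}(a), a vertex in the leftmost tree of $M'$ is also in the leftmost tree of $M$. Up to boundaries, $\Left(P)$ is the union of the faces of $G$ or $G^*$ dual to the vertices of the leftmost tree. This proves the claim.

Choose $r$ so that $\Right(P)$ meets $B(x,r)$ with probability at least $1-\delta^3$. This region is connected and unbounded, so it then joins $B(x,r)$ to a side of $Q$. The square-root trick concludes.

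\emph{Case B.} Choose $\varepsilon$ with $3\varepsilon+(3\varepsilon)^{1/3}\leq\delta$, and an integer $t$ as in Proposition \ref{p:tight}. Put $j=H(x)+T+2t+3$. Choose $r$ so that $\Right(P_j)$ meets $B(x,r)$ with probability at least $1-\varepsilon$. Given $Q$, take a very large disc $D$ and put $m=m(D-x)$.

By Proposition \ref{p:tight} and Lemma \ref{l:label}, with probability at least $1-3\varepsilon$ the region $\Right(P_j)$ meets $B(x,r)$ and
$$\big|\big(\theta_D(z)-h(x)-m\big)-\big(H(z)-H(x)\big)\big|\leq t+1\qquad\text{for all }z\in Q.$$
On this event the set $S=\{z\in Q:\theta_D(z)-h(x)-m\geq T+t+2\}$ satisfies
$$Q\cap\Right(P_j)\subset S\subset\Right(P^+(x)).$$
In particular $S$ joins $B(x,r)$ to some side. By Lemma \ref{l:theta}(a), $S$ is increasing for $\preceq_q$, where $q$ is the face containing $x$. So there is a deterministic side which $S$ joins to $B(x,r)$ with probability at least $1-(3\varepsilon)^{1/3}$. The second inclusion finishes the proof.
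\end{proof}

\begin{lemma}\label{l:tripod}
For every $\delta>0$ and all large $n$ there is $x\in\Z^2$ such that, with probability at least $1-4\delta$, a component of $Q\cap\Right(P^+(x))$ meets all three sides of $Q$.
\end{lemma}

\begin{proof}
Let the integer $C_1$ bound the variation of $H$ over distance $2$. Take $r$ from Lemma \ref{l:side}, applied in Case B with $T+C_1$ in place of $T$. For $i=1,2,3$, let $K_i$ be the set of lattice points of $Q$ which are within distance $r$ of the $i$-th side, or for which that lemma selects the $i$-th side.

The closed $1$-neighbourhoods of the $K_i$ cover $Q$, and the $i$-th one contains the $i$-th side. By Sperner's lemma they have a common point. So there are points $x_i\in K_i$ at mutual distances at most $2$. Put $x=x_1$, $B=B(x,r+2)$ and $P=P^+(x)$. With probability at least $1-3\delta$:
\begin{enumerate}
\item[(1)] each side of $Q$ meets $B$ or is joined to $B$ by a path in $Q\cap\Right(P)$.
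\end{enumerate}
Let $u_1,u_2,u_3$ be the outer unit normals of $Q$. Since $\rho=0$, Lemma \ref{l:half} provides $L'>L>r+2$, independent of $x$ and $n$, such that with probability at least $1-\delta$, either $P$ misses $B$ or:
\begin{enumerate}
\item[(2)] the part of $P$ between its first and last visits to $B$ lies in $B(x,L)$;
\item[(3)] each of the two remaining halves of $P$, followed away from $B$, enters every half-plane $\{u_i\cdot(z-x)>L\}$ before leaving $B(x,L')$.
\end{enumerate}

Assume these events. Some side is at distance at least $n/4$ from $x$. Let $\ell$ be the path to it given by (1), and let $U$ be the component of $Q\setminus P$ containing $\ell$. Suppose that $U$ misses the $i$-th side. Then a component $\Gamma$ of $P\cap Q$ separates $U$ from this side in $Q$. By (1) and the convexity of $B\cap Q$, the arc $\Gamma$ meets $B$. Both components of $Q\setminus\Gamma$ have diameter at least $n/5$. So for large $n$, the arc $\Gamma$ is not contained in $B(x,L')$.

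If $x$ is within distance $L$ of $\partial Q$, then one of the half-planes in (3) is disjoint from $Q$. By (2) and (3), every component of $P\cap Q$ meeting $B$ lies in $B(x,L')$, a contradiction.

Otherwise $B(x,L)\subset Q$, and (2) shows that $P\cap B\subset\Gamma$. Any point of $B\cap\Right(P)$ can then be joined to $\Gamma$ by a segment in $B$ which arrives from the right. So all these points lie in the same component of $Q\setminus\Gamma$. Both $\ell$ and the path to the $i$-th side given by (1) start at such points and avoid $\Gamma$. This is again a contradiction, so $U$ meets all three sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zero}]
In Case B, use Corollary \ref{c:tight} to choose $T$ such that $\mu(|\Delta(z)|\leq T)\geq0.9$ for all $z\in\Z^2$. In both cases apply Lemma \ref{l:tripod} and its left-hand version with $\delta=0.01$ and the same large $n$. We get deterministic $x,y\in\Z^2$ such that, with probability at least $0.92$, each of
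$$Q\cap\Right(P^+(x))\qquad\text{and}\qquad Q\cap\Left(P^-(y))$$
has a component meeting all three sides. Two path-connected subsets of a triangle which meet all three sides must intersect. Hence $\Right(P^+(x))\cap\Left(P^-(y))\neq\emptyset$ with probability at least $0.92$.

In Case A this is absurd, since the two spines coincide. In Case B it implies $H(x)+T<H(y)-T$. Therefore $h(y)-h(x)>0$ with probability at least $0.82>1-1/e$, contradicting Lemma \ref{l:fkg}(b).
\end{proof}

\section{Phase diagram}

By Theorems \ref{t:nonzero} and \ref{t:zero}, the forests are connected exactly when the slope vanishes. In terms of the magnetic field of \cite{KOS}, the connected phase is the closure of the bounded complementary component of the amoeba with slope $0$, or the point to which this component degenerates. Everywhere else there are infinitely many two-ended trees.

The distinction between liquid and gaseous phases is visible in the shape of the spines. Let $s\neq0$ be interior to the Newton polygon, and let $P$ be the spine of the tree of $v(0)$. Let $x_n$ be a point of $\Z^2$ nearest to $ns^\perp$, and let $\sigma_n^2$ be the variance of $h(x_n)-h(0)$.

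\begin{theorem}\label{t:fluct}
The sequence $\dist(x_n,P)/(1+\sigma_n)$ is tight. If $\sigma_n\to\infty$, then
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \mu\big(\dist(x_n,P)\leq\varepsilon\sigma_n\big)=0.$$
\end{theorem}

\begin{proof}
By \eqref{e:cobound}, $H(x_n)-H(0)$ differs from $h(x_n)-h(0)$ by a tight error. The latter has bounded mean. So for large $A$, uniformly in $n$, we have $|H(x_n)-H(0)|\leq A(1+\sigma_n)$ with probability close to $1$.

Put $\lambda=3A(1+\sigma_n)/|s|^2$. By \eqref{e:rho} and stationarity, again with probability close to $1$,
$$\pm\big(H(x_n\pm\lambda s)-H(x_n)\big)\geq2A(1+\sigma_n).$$
Then $H(x_n-\lambda s)<H(0)<H(x_n+\lambda s)$, so $P$ crosses the segment between these two points. This gives the first claim.

For the second, note that $|H(x_n)-H(0)|\leq C(1+\dist(x_n,P))$. By Lemma \ref{l:fkg}(b), $h(x_n)-h(0)$ is log-concave. A log-concave law on $\Z$ with variance $\sigma^2$ has all its atoms bounded by a universal constant times $1/\sigma$ (\cite{BMM}). The claim follows.
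\end{proof}

By \cite[Section 4]{KOS}, $\sigma_n$ is bounded in a gaseous phase. In a liquid phase whose characteristic polynomial has two simple zeros on the unit torus, $\sigma_n^2$ is of order $\log n$. The distance from $x_n$ to the spine is thus of order $1$ in the first case and of order $\sqrt{\log n}$ in the second.

\section{Remarks and open questions}

Strong connectivity cannot simply be dropped. On the square grid, give weight zero to all primal edges except the upward ones. The configuration in which primal arrows point up and dual arrows point down has no other finite modification. It defines an ergodic Gibbs measure with zero slope and infinitely many trees. We have not treated reducible weights, nor vanishing dual weights. In the latter case, the missing steps are the last claim of Lemma \ref{l:order} and the fact that the slope $0$ is interior.

Our argument bypasses condition ($\star$), and does not show that this condition always holds. It also leaves open the conjecture of \cite[Section 5]{Sun} that spanning trees of finite subgraphs, rooted at a single boundary vertex, converge to a limit independent of the root.

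In view of \eqref{e:cobound}, we expect that in a liquid phase of non-zero slope the transversal displacement of a spine, divided by $\sqrt{\log n}$, has a Gaussian limit. At zero slope, it would be interesting to know whether the branches converge to $\mathrm{SLE}_2$ in the liquid case when the dual weights are general.

\end{document}
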